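\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\renewcommand{\kappa}{\varkappa}
\renewcommand{\phi}{\varphi}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\begin{document}
\title{Simultaneous rational approximations\\
to $\zeta(5)$, $\zeta(7)$, $\zeta(9)$, and $\zeta(11)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zudilin's theorem that $\zeta(5)$, $\zeta(7)$, $\zeta(9)$, $\zeta(11)$
are not all rational is given a quantitative form: for every
sufficiently large~$q$, one of these numbers is at distance more than
$q^{-7.68}$ from every fraction with denominator~$q$. The exponent
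available so far, $43.535$, comes from the recent work on $\zeta(5)$ alone.
The proof uses Hankel determinants of well-poised linear forms.
\end{abstract}

\section{Introduction}
\label{sec:1}
For two decades after R.~Ap\'ery's proof~\cite{Ap}, the number $\zeta(3)$
was the only odd zeta value known to be irrational. K.~Ball and
T.~Rivoal~\cite{BR} then showed, by means of well-poised hypergeometric
series, that there are infinitely many such values, and Rivoal~\cite{Ri}
located one of them among $\zeta(5),\zeta(7),\dots,\zeta(21)$.
A close study of the primes dividing the coefficients of the linear forms
led W.~Zudilin (\cite{Zu1}, Theorem~3) to the irrationality of at least one of
\begin{equation}
\zeta(5),\quad\zeta(7),\quad\zeta(9),\quad\zeta(11).
\label{eq:four}
\end{equation}

In September 2026, A.~Fauzan~\cite{Fa} proved that $\zeta(5)$ itself is
irrational. He works with Hankel determinants of linear forms
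(for an earlier use of these see~\cite{Zu2}) and exploits the fact that the
denominator of a determinant can be much smaller than its entries suggest.
The method was developed by L.~Lai~\cite{La}, by S.~Fischler, Lai,
J.~Sprang and Zudilin~\cite{FLSZ}, and by M.~Davidson~\cite{Da}.
The last paper proves that one of $\zeta(7),\zeta(9),\zeta(11),\zeta(13)$ is
irrational, and reports from a companion paper the bound
\begin{equation}
\mu(\zeta(5))<43.535
\label{eq:known}
\end{equation}
for the irrationality exponent.

The quantitative counterpart of a statement `one of
$\alpha_1,\dots,\alpha_k$ is irrational' is a bound for the
{\it exponent of simultaneous approximation\/} $\mu(\alpha_1,\dots,\alpha_k)$.
This is the infimum of those~$\mu$ for which only finitely many
integer vectors $(q,a_1,\dots,a_k)$ with $q>0$ satisfy
$$
\max_{1\le i\le k}\Bigl|\alpha_i-\frac{a_i}q\Bigr|\le q^{-\mu}.
$$
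The exponent is infinite if all $\alpha_i$ are rational. It is at least
$1+1/k$ by Dirichlet's theorem, and at most $\min_i\mu(\alpha_i)$.
For the numbers~\eqref{eq:four} we know of no earlier bound better than
the one inherited from~\eqref{eq:known}. Our purpose is to prove that
\begin{equation}
\mu\bigl(\zeta(5),\zeta(7),\zeta(9),\zeta(11)\bigr)<7.68.
\label{eq:main}
\end{equation}
It follows that either $1,\zeta(5),\zeta(s)$ are linearly independent
over~$\mathbb Q$ for some $s\in\{7,9,11\}$, or the constant
in~\eqref{eq:known} can be replaced by~$7.68$. We do not succeed in proving
that a second number in the list~\eqref{eq:four} is irrational.

Section~\ref{sec:2} introduces the determinants. They are built on the
rational function of~\cite{Zu1}, Section~8; determinants of this kind are
applied to irrationality in~\cite{Da}. In Section~\ref{sec:3} their
non-vanishing is deduced from a difference equation, an idea taken
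from~\cite{Da} and~\cite{FLSZ}. In Section~\ref{sec:4} we estimate the
denominators by grouping the poles into residue classes, as
in~\cite{Fa} and~\cite{La}; a normalization by a Vandermonde-type product
makes the resulting estimate short. The upper bound in
Section~\ref{sec:5} rests on the classical theory of logarithmic
energy~\cite{ST}, with a density constraint as in~\cite{Ra}.
We make the error of the approximation a part of the energy and use a
piecewise linear test function, so no equilibrium problem has to be solved.
Section~\ref{sec:6} contains the proof of~\eqref{eq:main}, whose numerical
part can be checked by hand, and Section~\ref{sec:7} describes what remains
open. The proof of~\eqref{eq:main} does not depend on the results
of~\cite{Fa,La,FLSZ,Da}.

\section{Construction of linear forms and determinants}
\label{sec:2}
Take positive integral directions $\eta_0,\eta_1,\dots,\eta_{13}$
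and~$\kappa$ such that $\eta_i<\eta_0$ for $i\ge1$ and
$$
\delta:=H-\kappa>0,
\qquad\mbox{where}\quad
H:=\tfrac12(\eta_1+\dots+\eta_{13}-3\eta_0).
$$
They determine the step function
$$
m(x):=\#\{i\ge1:\eta_i\ge x\}-3\quad\mbox{for $0\le x\le\eta_0$},
\qquad m(x):=0\quad\mbox{for $x>\eta_0$},
$$
whose integral over $[0,\infty)$ is~$2H$. Let $n$ be a large integer,
put $M=\eta_0n$ and $\Pi_k(t)=\prod_{|j|\le k}(t-j)$, and define
\begin{equation}
R(t):=\frac{t\,\Pi_M(t)^3}{\Pi_{\eta_1n}(t)\dotsb\Pi_{\eta_{13}n}(t)}
=\prod_{|j|\le M}(t-j)^{-m_j}.
\label{eq:R}
\end{equation}
Here $m_0=9$ and $m_j=m(|j|/n)$ for $j\ne0$; in particular,
$-3\le m_j\le10$ and $m_{\pm M}=-3$. The function $R$ is odd and has degree
$-4Hn-9$, the degree of a rational function being that of its numerator
minus that of its denominator. As $\delta>0$, we may assume that
\begin{equation}
\deg\bigl(t^{4(\kappa n+8)}R(t)\bigr)\le-18.
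\label{eq:deg}
\end{equation}

Let $a_5,a_7,a_9,a_{11}$ and $q>0$ be arbitrary integers. Set
\begin{align*}
\chi(u)&:=(6a_5u^2+15a_7u^4+28a_9u^6+45a_{11}u^8)/q,
\\
\chi_0(u)&:=6\zeta(5)u^2+15\zeta(7)u^4+28\zeta(9)u^6+45\zeta(11)u^8,
\\
\psi_j(t)&:=\chi(t-j)+\frac12\sum_{|k|\le M,\ k\ne j}\frac{\sgn(k-j)}{(t-k)^3},
\qquad |j|\le M,
\end{align*}
and consider the linear functional
$$
\Lambda(T):=\sum_{|j|\le M}\Res_{t=j}T(t)\psi_j(t),
$$
which takes rational values on $\mathbb Q(t)$. All error terms below are
uniform in $q$ and the~$a_s$, and also in the prime~$p$ when one is present.

\begin{lemma}
\label{lem:1}
Let $T$ be the product of $R$ and a polynomial, with $\deg T\le-2$.
If $T$ is even, then $\Lambda(T)=0$. If $T$ is odd, then
\begin{equation}
\Lambda(T)=\frac12\sum_{k>M}T''(k)
+\sum_{|j|\le M}\Res_{t=j}T(t)\,(\chi-\chi_0)(t-j).
\label{eq:series}
\end{equation}
\end{lemma}

\begin{proof}
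Since $\psi_{-j}(-t)=\psi_j(t)$, the residues of $T\psi_j$ at~$j$ and of
$T\psi_{-j}$ at~$-j$ are opposite for even~$T$ and equal for odd~$T$.
This gives the first claim.

Let $T$ be odd. The substitution $(t,j,k)\mapsto(-t,-j,-k)$ shows that
the terms with $k<j$ contribute as much to $\Lambda(T)$ as those with $k>j$.
Thus
\begin{equation}
\Lambda(T)=\sum_{|j|\le M}\Res_{t=j}T(t)
\biggl(\chi(t-j)-\sum_{j<k\le M}\frac1{(k-t)^3}\biggr).
\label{eq:onesided}
\end{equation}
For $k>M$ we have $\frac12T''(k)=\sum_{|j|\le M}\Res_{t=j}T(t)(k-t)^{-3}$,
and near $t=j$
$$
\sum_{k>j}\frac1{(k-t)^3}=\sum_{l\ge1}\binom{l+1}2\zeta(l+2)(t-j)^{l-1}.
$$
The sum $\sum_j\Res_{t=j}T(t)(t-j)^{l-1}$ vanishes for $l>10$; it vanishes
for even~$l$ because $T$ is odd, and for $l=1$ because $\deg T\le-2$.
Hence $\frac12\sum_{k>M}T''(k)$ equals the right-hand side
of~\eqref{eq:onesided} with $\chi_0$ in place of~$\chi$,
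which is~\eqref{eq:series}.
\end{proof}

We shall estimate in two ways the rational numbers
$$
\Delta_N:=\det\bigl(q\Lambda(t^{2i+2k}R)\bigr)_{0\le i,k<N},
\qquad\Delta_0:=1.
$$
Both estimates become simpler after multiplication by~$V^{1/4}$, where
$$
V:=\prod_{-M\le j<k\le M}(k-j)^{m_jm_k}.
$$

\section{Non-vanishing of the determinants}
\label{sec:3}
\begin{lemma}
\label{lem:2}
There is an integer $N$ with $\kappa n\le N\le\kappa n+8$ and $\Delta_N\ne0$.
\end{lemma}

\begin{proof}
Assume the contrary, put $N_1=\kappa n+8$, and let $k$ be the largest index
below~$\kappa n$ with $\Delta_k\ne0$. There is a monic even polynomial~$P$
of degree~$2k$ such that $\Lambda(t^{2i}PR)=0$ for $i<k$.
These equalities persist for all $i<N_1$. Indeed, let $i<N_1$ be the
first index for which they fail. In the basis
$$
1,\ t^2,\ \dots,\ t^{2k-2},\qquad P,\ t^2P,\ \dots,\ t^{2(i-k)}P
$$
the form $(P_1,P_2)\mapsto q\Lambda(P_1P_2R)$ is block diagonal.
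The first block has determinant~$\Delta_k$, and the second is anti-triangular
with non-zero anti-diagonal. So $\Delta_{i+1}\ne0$, which is impossible
for $k<i+1\le N_1$. Together with Lemma~\ref{lem:1} this gives
$\Lambda(t^lPR)=0$ for $0\le l<2N_1$.

Let $Y(t)$ be the sum over $|j|\le M$ of the principal parts of $PR\psi_j$
at $t=j$. The coefficient of $t^{-l-1}$ in the expansion of~$Y$ at infinity
is $\Lambda(t^lPR)$, so $\deg Y\le-2N_1-1$. Put
$$
g(t):=\frac1{2(t-M)^3}+\frac1{2(t+M+1)^3},
$$
so that
\begin{equation}
\psi_{j+1}(t+1)-\psi_j(t)+g(t)=0\qquad\mbox{for}\quad -M\le j<M,
\label{eq:diff}
\end{equation}
and consider the rational function
$$
G(t):=Y(t+1)P(t)\frac{R(t)}{R(t+1)}-Y(t)P(t+1)+g(t)P(t)P(t+1)R(t).
$$
Since $k\le N_1-9$, condition~\eqref{eq:deg} yields $\deg G\le-19$.

By~\eqref{eq:R}, the polynomial
$Q(t)=(t+1)(t+M+1)^3\prod_{i=1}^{13}(t-\eta_in)$ of degree~$17$ is a
denominator for $R(t)/R(t+1)$. We claim that $QG$ has no poles.
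The function $Z_j=Y-PR\psi_j$ is regular at~$j$, and for $-M\le j<M$
identity~\eqref{eq:diff} gives
$$
G(t)=Z_{j+1}(t+1)P(t)\frac{R(t)}{R(t+1)}-Z_j(t)P(t+1).
$$
So $QG$ is regular at these integers. At all other points $Y(t)$, $Y(t+1)$
and $Q(t)g(t)R(t)$ are regular, because $R$ has triple zeros at~$\pm M$.

Thus $QG$ is a polynomial of negative degree, and $G=0$. With $r=Y/(PR)$
this means that $g(t)=r(t)-r(t+1)$. In the partial-fraction expansion of
any such difference the coefficients of $(t-j)^{-3}$, $j\in\mathbb Z$,
sum to~$0$. For $g$ they sum to~$1$, a contradiction.
\end{proof}

From now on $N$ is an integer supplied by Lemma~\ref{lem:2},
and $\Delta=\Delta_N$.

\section{Arithmetic of the determinants}
\label{sec:4}
For a prime $p$ put $\nu_p:=\ord_p\Delta+\frac14\ord_pV$. Then
\begin{equation}
\log\bigl(|\Delta|V^{1/4}\bigr)=\sum_p\nu_p\log p.
\label{eq:product}
\end{equation}
Counting the pairs $j<k$ that are congruent modulo~$p^l$, we find that
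\begin{equation}
\ord_pV=\frac12\sum_{l\ge1,\ p^l\le2M}\biggl(\,\sum_{c\bmod p^l}
\Bigl(\sum_{j\equiv c}m_j\Bigr)^2-\sum_jm_j^2\biggr).
\label{eq:ordV}
\end{equation}
In this section $j$ always satisfies $|j|\le M$.

For small primes we use the following cases of Lemmas~15 and~16
of~\cite{Zu1}, in which $D_k$ is the least common multiple of $1,\dots,k$.
For $a\in\mathbb Z$, the $l$th Taylor coefficient of $\binom{t+a}k$ at $t=j$
belongs to $D_k^{-l}\mathbb Z$. For $k\le M$, the $l$th Taylor coefficient
of $(t-j)(2k)!/\Pi_k(t)$ at $t=j$ belongs to $D_{2M}^{-l}\mathbb Z$.

\begin{lemma}
\label{lem:3}
For $p\le\sqrt{2M}$ we have
$\nu_p\ge2\delta^2n^2/(p-1)-O(n\log n)$.
\end{lemma}

\begin{proof}
Let $b_0=1$ and $b_i(t)=\binom{t+i}{2i}+\binom{t+i-1}{2i}$ for $i\ge1$.
The latter is an even polynomial with leading term $2t^{2i}/(2i)!$. Put
$$
\widehat R(t)=t\binom{t+M}{2M+1}^3\prod_{i=1}^{13}
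\frac{(2\eta_in)!}{\Pi_{\eta_in}(t)},
\qquad L=\max\{2N,2M+1\}.
$$
By the Leibniz rule, for $i,k<N$ the coefficient of $(t-j)^{-l}$ in
$b_ib_k\widehat R$ lies in $D_L^{l-13}\mathbb Z$. The coefficient of
$(t-j)^{l-1}$ in $2q\psi_j$ lies in $D_L^{-l-2}\mathbb Z$. Therefore
$2D_L^{15}q\Lambda(b_ib_k\widehat R)\in\mathbb Z$. We take the determinant of
these integers and use the formula $\ord_pk!=k/(p-1)+O(\log n)$,
valid for $k=O(n)$. This gives
$$
\ord_p\Delta\ge\frac{2N^2-4HnN}{p-1}-O(n\log n).
$$
Since $\sum_jm_j=4Hn+9$, formula~\eqref{eq:ordV} and Cauchy's inequality
give $\ord_pV\ge8H^2n^2/(p-1)-O(n\log n)$. It remains to note that
$Hn-N=\delta n+O(1)$.
\end{proof}

Now let $p>\sqrt{2M}$. To an integer $c$ attach the numbers
$$
s_c:=\sum_{j\equiv c}m_j,
\qquad
r_c:=\sum_{j\equiv c}(m_j+3)-\max_{j\equiv c}(m_j+3),
$$
where congruences are modulo~$p$ and $r_c=0$ for an empty class,
and the matrix
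$$
A_c:=\biggl(\,\sum_{j\equiv c}\Res_{t=j}t^{2i+2k}R(t)\,q\psi_j(t)
\biggr)_{0\le i,k<N}.
$$
By symmetry $A_{-c}=A_c$, hence
\begin{equation}
\Delta=\det\bigl(A_0+2A_1+\dots+2A_{(p-1)/2}\bigr).
\label{eq:split}
\end{equation}

\begin{lemma}
\label{lem:4}
{\rm(a)} Every minor of $A_c$ of order~$d$ has $p$-adic order at least
$d(d-s_c-3)$.

{\rm(b)} One can write $A_c=A_c'+A_c''$, where $A_c'$ has entries
in~$\mathbb Z_p$, while $A_c''$ has rank at most~$r_c$ and its minors satisfy
the bound in~{\rm(a)}.
\end{lemma}

\begin{proof}
We may assume that the class is not empty. Let $j\equiv j'\equiv c$ and
substitute $t=j+pu$. Two distinct points of the class differ by $p$ times
a unit, because $p^2>2M$. Consequently
$$
R(t)\in p^{-s_c}u^{-m_j}\mathbb Z_p[[u]],
\quad
q\psi_{j'}(t)\in p^{-3}u^{-3}\mathbb Z_p[[u]],
\quad
t^2-c^2\in p\mathbb Z[u].
$$
As $\d t=p\,\d u$, we obtain
\begin{equation}
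\ord_p\Res_{t=j}(t^2-c^2)^{i+k}R(t)\,q\psi_{j'}(t)\ge i+k-s_c-2.
\label{eq:local}
\end{equation}
In the basis $(t^2-c^2)^i$ a minor of order~$d$ therefore has $p$-adic order
at least $d(d-1)-d(s_c+2)$. The passage to the basis $t^{2i}$ is unimodular,
so (a) follows from the Cauchy--Binet formula.

For (b), choose $j_0\equiv c$ with $m_{j_0}$ maximal, and let $A_c'$ be
obtained from~$A_c$ by replacing every $\psi_j$ with~$\psi_{j_0}$.
The function $t^{2i+2k}R\,q\psi_{j_0}$ has the form $F/(F_1F_2)$, where
$F\in\mathbb Z_p[t]$, the polynomial $F_1$ is a product of factors $t-j$ with
$j\equiv c$, and $F_2$ is a product of such factors with $j\not\equiv c$.
As $F_1$ and $F_2$ are monic and coprime modulo~$p$, this function equals
$U_1/F_1+U_2/F_2$ with $U_1,U_2\in\mathbb Z_p[t]$. The corresponding entry
of~$A_c'$ is the coefficient of $1/t$ in the expansion of $U_1/F_1$ at
infinity, so it lies in~$\mathbb Z_p$.

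The matrix $A_c''=A_c-A_c'$ is the sum, over $j\equiv c$ with $j\ne j_0$,
of the matrices of the forms
$$
(P_1,P_2)\mapsto\Res_{t=j}P_1P_2R\,q(\psi_j-\psi_{j_0}).
$$
The function $R(\psi_j-\psi_{j_0})$ has a pole of order at most $m_j+3$
at~$j$, so this form has rank at most $m_j+3$. The bound for the minors
follows from~\eqref{eq:local} as before.
\end{proof}

For a finite collection of integers $l_1,\dots,l_k\ge-3$ define
\begin{equation}
W(l_1,\dots,l_k):=\max_d\,d\Bigl(3+\sum_il_i-d\Bigr)
-\frac12\sum_{i<i'}l_il_{i'},
\label{eq:W}
\end{equation}
where $d$ runs over the integers from $0$ to
$\sum_i(l_i+3)-\max_i(l_i+3)$. For $0<x\le2\eta_0$ put
$$
\omega(x):=\int_0^{x/2}W\bigl(m(|y+kx|):k\in\mathbb Z,\
|y+kx|\le\eta_0\bigr)\,\d y.
$$
This function is continuous. Choose $x_0\in(0,2\eta_0]$ and set
\begin{equation}
C_2:=x_0\biggl(3\kappa+\frac14\int_0^{\eta_0}m(x)^2\,\d x\biggr)
+\int_{x_0}^{2\eta_0}\omega(x)\,\d x-2\delta^2(\log x_0-\gamma),
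\label{eq:C2}
\end{equation}
where $\gamma$ is Euler's constant.

\begin{lemma}
\label{lem:5}
As $n\to\infty$,
$$
\log\bigl(|\Delta|V^{1/4}\bigr)\ge2\delta^2n^2\log n-C_2n^2-o(n^2).
$$
\end{lemma}

\begin{proof}
Let $p>\sqrt{2M}$, and let $c$ run over $0,1,\dots,(p-1)/2$.
The determinant of a sum of matrices is a signed sum of products of minors,
one from each matrix, whose orders add up to~$N$.

Suppose first that $p\le x_0n$. By~\eqref{eq:split} and
Lemma~\ref{lem:4}(a), there are integers $d_c\ge0$ with sum~$N$ such that
$$
\ord_p\Delta\ge\sum_cd_c(d_c-s_c-3)
=\sum_c\Bigl(\frac{s_c}2-d_c\Bigr)^2-\frac14\sum_cs_c^2-3N.
$$
By~\eqref{eq:ordV},
$$
\frac14\ord_pV=\frac14\sum_cs_c^2-\frac{s_0^2}8-\frac18\sum_jm_j^2.
$$
Here $s_0=O(n/p)$ and $\sum_c(s_c/2-d_c)=\delta n+O(n/p)$.
Adding the two relations and applying Cauchy's inequality, we get
\begin{equation}
\nu_p\ge\frac{2\delta^2n^2}{p-1}
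-n\biggl(3\kappa+\frac14\int_0^{\eta_0}m(x)^2\,\d x\biggr)
-O\biggl(\frac{n^2}{p^2}\biggr).
\label{eq:middle}
\end{equation}

For $p>x_0n$ we use Lemma~\ref{lem:4}(b), which yields
$$
\ord_p\Delta\ge-\sum_c\max_{0\le d\le r_c}d(s_c+3-d).
$$
Furthermore,
$$
\frac14\ord_pV=\frac12\sum_c\ \sum_{j<j',\ j\equiv j'\equiv c}m_jm_{j'}+O(1).
$$
The integrand in the definition of $\omega(p/n)$ is a bounded step function
with boundedly many steps. Hence, for $x_0n<p\le2M$,
\begin{equation}
\nu_p\ge-\sum_cW(m_j:j\equiv c)-O(1)=-n\,\omega(p/n)-O(1).
\label{eq:large}
\end{equation}
For $p>2M$ all $r_c$ vanish and $\ord_pV=0$, so $\nu_p\ge0$.

Insert Lemma~\ref{lem:3}, \eqref{eq:middle} and~\eqref{eq:large}
into~\eqref{eq:product}. The error terms contribute $O(n^{3/2}\log n)$.
The claim now follows from the prime number theorem and the relation
$\sum_{p\le X}(\log p)/(p-1)=\log X-\gamma+o(1)$.
\end{proof}

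\section{Analytic estimate for the determinants}
\label{sec:5}
For bounded compactly supported functions on $[0,\infty)$ write
$$
\langle f_1,f_2\rangle:=\int_0^\infty\!\!\int_0^\infty
f_1(x)f_2(y)\log|x^2-y^2|\,\d x\,\d y.
$$
Integrals without limits are taken over $[0,\infty)$.
Choose numbers $\lambda,\beta>0$ and a continuous, piecewise linear,
compactly supported function $\phi\colon[0,\infty)\to[0,\lambda]$. Put
\begin{gather*}
E(\phi):=\frac1{4\pi^2}\iint\phi'(x)\phi'(y)
\log\Bigl|\frac{x+y}{x-y}\Bigr|\,\d x\,\d y,
\\
v(x):=\frac1\beta\int_0^\beta\log\Bigl|1-\frac{x^2}{y^2}\Bigr|\,\d y.
\end{gather*}
We have $v(0)=0$ and $v'(x)=\beta^{-1}\log|(x+\beta)/(x-\beta)|$, so $v\ge0$.
Moreover, $v(x)=2\log x+O(1)$ as $x\to\infty$, and
\begin{equation}
v(x)=\sum_{k\ge1}\frac{(x/\beta)^{2k}}{k(2k-1)}\le\frac{2x^2}{\beta^2}
\qquad\mbox{for}\quad 0\le x\le\beta.
\label{eq:v}
\end{equation}
Finally, define
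\begin{equation}
\begin{split}
C_0=C_0(\delta)&:=\frac12\int\phi m-3\int_{\eta_0}^\infty\phi-E(\phi)
\\ &\qquad
-\frac\delta\beta\int\phi-\delta^2\Bigl(2\log\frac\beta2-1\Bigr)
-\delta\int vm.
\end{split}
\label{eq:C0}
\end{equation}

\begin{lemma}
\label{lem:6}
Let $f\ge0$ be a compactly supported step function such that $f\le3$ on
$[\eta_0,\infty)$ and $\delta':=H-\int f>0$. Then
$$
\Bigl\langle f-\frac m2,f-\frac m2\Bigr\rangle-\lambda\int_0^{\eta_0}f
\le-C_0(\delta')-2\delta'\int vf.
$$
\end{lemma}

\begin{proof}
Let $e=1/\beta$ on $[0,\beta]$ and $e=0$ elsewhere. Put $\rho=f-m/2$ and
$\sigma=\rho+\delta'e$, so that $\int\sigma=0$.

For a bounded compactly supported real function $F$ on~$\mathbb R$ with
integral zero and $\widehat F(\xi)=\int_{\mathbb R}F(x)\exp(-i\xi x)\,\d x$,
one has the classical formula
$$
\iint_{\mathbb R^2}F(x)F(y)\log|x-y|\,\d x\,\d y
=-\frac12\int_{\mathbb R}\frac{|\widehat F(\xi)|^2}{|\xi|}\,\d\xi.
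$$
Extend $\sigma$ and $\phi$ to even functions, so that their Fourier
transforms are real. This formula, applied to $\sigma$ and~$\phi'$,
and Parseval's identity give
$$
\langle\sigma,\sigma\rangle
=-\frac14\int_{\mathbb R}\frac{\widehat\sigma^2}{|\xi|},
\qquad
E(\phi)=\frac1{16\pi^2}\int_{\mathbb R}|\xi|\widehat\phi^2,
\qquad
\int\phi\sigma=\frac1{4\pi}\int_{\mathbb R}\widehat\phi\,\widehat\sigma.
$$
Since $(\widehat\sigma+|\xi|\widehat\phi/2\pi)^2\ge0$, we conclude that
\begin{align*}
\langle\sigma,\sigma\rangle
&\le E(\phi)+\int\phi\sigma
\\
&\le E(\phi)+\lambda\int_0^{\eta_0}f+3\int_{\eta_0}^\infty\phi
-\frac12\int\phi m+\frac{\delta'}\beta\int\phi.
\end{align*}
Direct integration gives
$$
\langle e,e\rangle=2\log(2\beta)-3,
\qquad
\langle\rho,e\rangle=-\delta'(2\log\beta-2)+\int vf-\frac12\int vm.
$$
It remains to substitute these relations into
$\langle\rho,\rho\rangle=\langle\sigma,\sigma\rangle
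-2\delta'\langle\rho,e\rangle-\delta'^2\langle e,e\rangle$.
\end{proof}

\begin{lemma}
\label{lem:7}
If $|\zeta(s)-a_s/q|\le e^{-\lambda n}$ for $s=5,7,9,11$, then
$$
\log\bigl(|\Delta|V^{1/4}\bigr)
\le N\log q+2\delta^2n^2\log n-C_0n^2+O(n\log n).
$$
\end{lemma}

\begin{proof}
Formula~\eqref{eq:series} can be written as
$\Lambda(T)=\sum_{j\ge0}\Res_{t=j}T\theta_j$, where
$$
\theta_j(t)=\begin{cases}
(\chi-\chi_0)(t)&\mbox{if $j=0$},\\
2(\chi-\chi_0)(t-j)&\mbox{if $1\le j\le M$},\\
(t-j)^{-3}&\mbox{if $j>M$}.
\end{cases}
$$
On the circle $|t-j|=\frac12$ we have $|\theta_j|\le8e^{-\lambda n}$ for
$j\le M$ and $|\theta_j|=8$ for $j>M$. Heine's formula for a Hankel
determinant gives
\begin{equation}
\frac\Delta{q^N}=\frac1{N!}\sum_{j_1,\dots,j_N\ge0}\oint\!\dotsi\!\oint
\prod_{a<b}(t_a^2-t_b^2)^2\prod_{a=1}^N
R(t_a)\theta_{j_a}(t_a)\frac{\d t_a}{2\pi i},
\label{eq:Heine}
\end{equation}
where $t_a$ runs over the circle $|t_a-j_a|=\frac12$. The series converges
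absolutely by~\eqref{eq:deg}.

Suppose that a value $j$ occurs among $j_1,\dots,j_N$ more than $l$ times,
where $l\ge0$ is the order of the pole of $R\theta_j$ at~$j$.
Then the corresponding term of~\eqref{eq:Heine} vanishes. To see this,
expand one of the two Vandermonde determinants into monomials and integrate
the other row by row. The rows with $j_a=j$ become combinations of the first
$l$ Taylor coefficients of the vector $(t^{2k})_{k<N}$ at~$j$, so they are
linearly dependent.

Thus, for a non-zero term, the step function
$$
f(x):=\#\{a:j_a\le nx<j_a+1\}
$$
satisfies $f\le10$ everywhere and $f\le3$ on $[\eta_0,\infty)$
(the value $j=M$ does not occur). Also
$\delta'=H-\int f=H-N/n=\delta+O(1/n)$.

We now compare sums with integrals. For either choice of sign,
$$
\log|t_a\pm t_b|\le\int_{j_a}^{j_a+1}\!\!\int_{j_b}^{j_b+1}
\log|x\pm y|\,\d y\,\d x+O\biggl(\frac1{1+|j_a\pm j_b|}\biggr).
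$$
Since $f\le10$, the errors add up to $O(n\log n)$. The double integrals
with $a=b$ are bounded below, so
$$
\sum_{a\ne b}\log|t_a^2-t_b^2|
\le n^2\langle f,f\rangle+2N^2\log n+O(n\log n).
$$
Each $t_a$ is at distance at least $\frac12$ from the integers, and the same
comparison applied to~\eqref{eq:R} and to~$V$ gives
\begin{align*}
\sum_a\log|R(t_a)|&=-n^2\langle f,m\rangle-4HnN\log n+O(S),
\\
\tfrac14\log V&=\tfrac14n^2\langle m,m\rangle+2H^2n^2\log n+O(n\log n),
\end{align*}
where $S=\sum_a\log(n+j_a)$. Finally,
$$
\sum_a\log|\theta_{j_a}(t_a)|\le-\lambda n^2\int_0^{\eta_0}f+O(n).
$$
Add these four estimates and apply Lemma~\ref{lem:6}. The absolute value of
the term, multiplied by~$V^{1/4}$, has logarithm at most
$$
2\delta^2n^2\log n-C_0n^2-2\delta'n^2\int vf+O(S)+O(n\log n).
$$
Since $\log(1+x)\le v(x)+O(1)$, we have $S\le n\int vf+O(n\log n)$.
For large~$n$ the last bound is therefore at most
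$$
2\delta^2n^2\log n-C_0n^2-2S+O(n\log n).
$$
The sum of $e^{-2S}=\prod_a(n+j_a)^{-2}$ over all $j_1,\dots,j_N\ge0$
is less than~$1$, and the lemma follows.
\end{proof}

\section{Measure of simultaneous approximation}
\label{sec:6}
The terms $2\delta^2n^2\log n$ in Lemmas~\ref{lem:5} and~\ref{lem:7}
coincide, and a comparison of the remaining terms gives a criterion.

\begin{proposition}
\label{prop:1}
Let $C_0$ and $C_2$ be given by~\eqref{eq:C0} and~\eqref{eq:C2}.
If $C_0>C_2$, then
$$
\mu\bigl(\zeta(5),\zeta(7),\zeta(9),\zeta(11)\bigr)
\le\frac{\kappa\lambda}{C_0-C_2}.
$$
\end{proposition}

\begin{proof}
Let $\mu>0$ and suppose that $\max_s|\zeta(s)-a_s/q|\le q^{-\mu}$ has
solutions with arbitrarily large~$q$. For such a solution take
$n=\lfloor\mu\lambda^{-1}\log q\rfloor$. Then the hypothesis of
Lemma~\ref{lem:7} holds and $\log q<\lambda(n+1)/\mu$.
Lemmas~\ref{lem:2}, \ref{lem:5} and~\ref{lem:7} imply that
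$$
(C_0-C_2)n^2\le(\kappa n+8)\frac{\lambda(n+1)}\mu+o(n^2).
$$
Letting $q\to\infty$, we get $\mu\le\kappa\lambda/(C_0-C_2)$.
\end{proof}

\begin{theorem}
\label{th:1}
The exponent of simultaneous approximation of
$\zeta(5)$, $\zeta(7)$, $\zeta(9)$, $\zeta(11)$ is less than~$7.68$.
In particular,
$$
\max_{s\in\{5,7,9,11\}}\Bigl|\zeta(s)-\frac{a_s}q\Bigr|>q^{-7.68}
$$
for all integers $a_5,a_7,a_9,a_{11}$ and all sufficiently large integers~$q$.
\end{theorem}

\begin{proof}
Take $\kappa=16$ and
$$
\eta_0=8,\quad\eta_1=\dots=\eta_4=4,\quad\eta_5=\dots=\eta_{10}=5,
\quad\eta_{11}=\eta_{12}=\eta_{13}=6.
$$
Then $H=20$ and $\delta=4$. The function $m$ takes the values $10,6,0,-3$
on the intervals $[0,4]$, $(4,5]$, $(5,6]$, $(6,8]$ respectively,
and $\int m^2=454$.

\smallskip
{\it The constant $C_2$.} Take $x_0=7$. By~\eqref{eq:W}, the function $W$
vanishes on one-element collections, $W(10,-3,-3)=51/2$, and its values on
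pairs are
$$
\begin{array}{r|rrrr}
 &10&6&0&-3\\ \hline
10&82&60&30&15\\
6&60&38&18&9\\
0&30&18&2&0\\
-3&15&9&0&-9/2
\end{array}
$$
For $7\le x\le8$ the points $8-x$, $x-6$, $x-5$, $x-4$ divide $[0,x/2]$
into five intervals. The corresponding collections are $(10,-3,-3)$,
$(10,-3)$, $(10,0)$, $(10,6)$ and $(10,10)$, so
$$
\omega(x)=\tfrac{51}2(8-x)+15(2x-14)+30+60+82\bigl(4-\tfrac x2\bigr).
$$
For $8\le x\le16$ we have
$\omega(x)=\frac12\int_{x-8}^8W(m(y),m(x-y))\,\d y$.
Hence $\omega$ is linear between consecutive integers, with the values
$$
\begin{array}{c|cccccccccc}
x&7&8&9&10&11&12&13&14&15&16\\ \hline
\omega(x)&156.5&120&79&48&25&9&-2.25&-4.5&-2.25&0
\end{array}
$$
This gives $\int_7^{16}\omega=350.25$ and
$$
C_2=7\,(48+113.5)+350.25-32(\log7-\gamma)<1436.96.
$$

\smallskip
{\it The constant $C_0$.} Take $\lambda=175$ and $\beta=128$.
Let $\phi$ be linear between consecutive integers, with the values
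$$
\begin{array}{c|ccccccccc}
x&\le2&3&4&5&6&7&8&9&\ge10\\ \hline
\phi(x)&175&165&140&105&70&40&20&5&0
\end{array}
$$
Its integrals over $[0,4]$, $[4,5]$, $[5,6]$, $[6,8]$, $[8,10]$ are
$672.5$, $122.5$, $87.5$, $85$, $15$. Thus
$$
\frac12\int\phi m-3\int_8^\infty\phi=3557.5,
\qquad\int\phi=982.5.
$$
The derivative $\phi'$ jumps by $-5e_a$ at $x=a$, where
$$
(e_2,e_3,\dots,e_{10})=(2,3,2,0,-1,-2,-1,-2,-1).
$$
As $\sum_ae_a=0$, the function $\phi'$ is the sum of the indicator functions
of the intervals $[0,a]$ with coefficients~$5e_a$.
With $\ell(x)=x^2\log|x|$ and $\ell(0)=0$ one has
$$
\int_0^a\!\!\int_0^b\log\Bigl|\frac{x+y}{x-y}\Bigr|\,\d y\,\d x
=\frac{\ell(a+b)+\ell(a-b)}2-\ell(a)-\ell(b).
$$
It follows that
\begin{align*}
E(\phi)&=\frac{25}{8\pi^2}\sum_{a,b}e_ae_b\bigl(\ell(a+b)+\ell(a-b)\bigr)
\\
&=\frac{25}{8\pi^2}\bigl(5668\log2+522\log3-50\log5+294\log7
\\ &\qquad\qquad
-2662\log11-1690\log13+2312\log17+1444\log19\bigr)
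\\
&=\frac{25}{8\pi^2}\cdot5078.05\hdots<1607.86.
\end{align*}
For the remaining terms of~\eqref{eq:C0} we have, using~\eqref{eq:v}
in the last one,
\begin{gather*}
\frac\delta\beta\int\phi=\frac{982.5}{32}<30.71,
\qquad
\delta^2\Bigl(2\log\frac\beta2-1\Bigr)=16(12\log2-1)<117.09,
\\
\delta\int vm\le40\int_0^5\frac{2x^2}{128^2}\,\d x<0.21.
\end{gather*}
Therefore $C_0>1801.63$ and $C_0-C_2>364.67$.
By Proposition~\ref{prop:1} the exponent is at most
$16\cdot175/364.67<7.68$.
\end{proof}

\begin{corollary}
Either $1,\zeta(5),\zeta(s)$ are linearly independent over~$\mathbb Q$
for some $s\in\{7,9,11\}$, or $\mu(\zeta(5))<7.68$.
\end{corollary}

\begin{proof}
The number $\zeta(5)$ is irrational~\cite{Fa}. So if the first alternative
fails, there is a positive integer~$b$ such that
$b\zeta(s)\in\mathbb Z+\mathbb Z\zeta(5)$ for $s=7,9,11$. An approximation
$|\zeta(5)-a/q|\le q^{-\mu}$ then gives approximations to all
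the numbers~\eqref{eq:four} with denominator~$bq$ and error $O(q^{-\mu})$.
Hence $\mu(\zeta(5))$ does not exceed the exponent in Theorem~\ref{th:1}.
\end{proof}

\section{The problem of a second irrational value}
\label{sec:7}
The exponent in Theorem~\ref{th:1} is expected to equal~$5/4$, its value for
almost all points of~$\mathbb R^4$. Any bound below~$2$ would have a
qualitative consequence. Indeed, numbers lying in one space
$\mathbb Q+\mathbb Q\xi$ have simultaneous exponent at least~$2$ by
Dirichlet's theorem. Such a bound would therefore prove the first alternative
of the Corollary, and with it the irrationality of one of
$\zeta(7),\zeta(9),\zeta(11)$.

There is also a direct approach to the last statement. Replacing $\Pi_M^3$
by~$\Pi_M^5$ in~\eqref{eq:R}, and second derivatives by fourth derivatives
in~\eqref{eq:series}, one obtains linear forms in
$1,\zeta(7),\zeta(9),\zeta(11)$. For the few choices of parameters that we
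examined, the arithmetic loss in the resulting determinants exceeded the
analytic gain. These calculations were only exploratory, and we leave open
the question whether two of the numbers~\eqref{eq:four} are irrational.

\begin{thebibliography}{FLSZ}

\bibitem[Ap]{Ap}
R.~Ap\'ery, Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$,
{\it Ast\'erisque\/} {\bf61} (1979), 11--13.

\bibitem[BR]{BR}
K.~Ball and T.~Rivoal, Irrationalit\'e d'une infinit\'e de valeurs de la
fonction z\^eta aux entiers impairs,
{\it Invent. Math.} {\bf146} (2001), 193--207.

\bibitem[Da]{Da}
M.~Davidson, The irrationality of $\zeta(5)$ and finite windows of odd zeta
values, preprint, arXiv:2612.06858 (2026).

\bibitem[Fa]{Fa}
A.~Fauzan, $\zeta(5)$ is irrational, preprint,
doi:10.5281/zenodo.22826419 (2026).

\bibitem[FLSZ]{FLSZ}
S.~Fischler, L.~Lai, J.~Sprang and W.~Zudilin, Many more odd zeta values
are irrational, preprint, arXiv:2611.16156 (2026).

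\bibitem[La]{La}
L.~Lai, The linear independence of $1$, $\zeta(3)$, and $\zeta(4)$,
preprint, arXiv:2610.06838 (2026).

\bibitem[Ra]{Ra}
E.\,A.~Rakhmanov, Equilibrium measure and the distribution of zeros of the
extremal polynomials of a discrete variable,
{\it Sb. Math.} {\bf187} (1996), 1213--1228.

\bibitem[Ri]{Ri}
T.~Rivoal, Irrationalit\'e d'au moins un des neuf nombres
$\zeta(5),\zeta(7),\dots,\zeta(21)$,
{\it Acta Arith.} {\bf103} (2002), 157--167.

\bibitem[ST]{ST}
E.\,B.~Saff and V.~Totik, {\it Logarithmic potentials with external fields},
Springer, Berlin, 1997.

\bibitem[Zu1]{Zu1}
W.~Zudilin, Arithmetic of linear forms involving odd zeta values,
{\it J.~Th\'eor. Nombres Bordeaux\/} {\bf16} (2004), 251--291;
arXiv:math/0206176.

\bibitem[Zu2]{Zu2}
W.~Zudilin, A determinantal approach to irrationality,
{\it Constr. Approx.} {\bf45} (2017), 301--310.

\end{thebibliography}
\end{document}
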